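\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\subjclass{03C57, 03D28}
\keywords{computable structures, degree spectrum, lower cone, limitwise monotonic function, domination}
\title{On complements of $\Delta^0_2$ lower cones as degree spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalimullin proved that the Turing degrees not below $\mathbf a$ form the degree spectrum of a countable structure whenever $\mathbf a$ is low or computably enumerable, and that this fails for some $\mathbf a\leq\mathbf 0''$. We settle the question of whether it can fail for a $\Delta^0_2$ degree. It can: every high degree below $\mathbf 0'$ bounds a degree $\mathbf a$ such that no structure has spectrum $\{\mathbf x:\mathbf x\nleq\mathbf a\}$. In the opposite direction, we show that such a structure exists for every low$_2$ degree $\mathbf a\leq \mathbf 0'$. Both proofs rest on comparing growth rates with limitwise monotonic functions. The main new tool is a selection property of $1$-generic sets.
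\end{abstract}

\maketitle

\section{Introduction}

The information contained in a set of natural numbers is measured by a single Turing degree. For a countable structure one degree is usually not enough, since different copies of the structure can have very different complexity. Richter~\cite{Ric81} found that there need not be a simplest copy, and this led to the study of the following invariant.

\begin{definition}
The \emph{degree spectrum} of a countably infinite structure $\M$ is the set of Turing degrees of the copies of $\M$ with domain $\omega$.
\end{definition}

A central problem of computable structure theory is to decide which classes of degrees are degree spectra. The best known example is due to Slaman~\cite{Sla98} and Wehner~\cite{Weh98}, who showed that the nonzero degrees form a spectrum. Thus a structure can express that an oracle is not computable. Can a structure also express that an oracle is not computable from a given degree $\mathbf a$? In other words, for which $\mathbf a$ is
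\[
  \N(\mathbf a)=\{\mathbf x:\mathbf x\nleq\mathbf a\}
\]
a degree spectrum? Relativizing the Slaman--Wehner theorem does not help here, because it only gives the degrees strictly above $\mathbf a$. Kalimullin showed that the answer depends on $\mathbf a$.

\begin{theorem}[Kalimullin~\cite{Kal07,Kal08a,Kal08b}]\label{thm:kal}
If $\mathbf a$ is low or c.e., then $\N(\mathbf a)$ is a degree spectrum. There is a degree $\mathbf a\leq\mathbf 0''$ such that $\N(\mathbf a)$ is not a degree spectrum.
\end{theorem}

Andrews, Cai, Kalimullin, Lempp, Miller, and Montalb\'an~\cite{ACKLMM} continued this work. For $\mathbf 0'\leq\mathbf a\leq\mathbf 0''$ they proved that $\N(\mathbf a)$ is a spectrum if $\mathbf a'=\mathbf 0''$, and that it is not a spectrum if $\mathbf a''>\mathbf 0'''$. Complements of larger ideals have also been studied. The non-hyperarithmetic degrees form a spectrum by Greenberg, Montalb\'an, and Slaman~\cite{GMS13}, and the non-arithmetic degrees do so by Harrison-Trainor~\cite{HT25}. For the history of the Slaman--Wehner theorem in particular algebraic classes, see~\cite{CHT26}.

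These results leave open what happens below $\mathbf 0'$, where all of the cases just listed are positive. \emph{Is $\N(\mathbf a)$ a degree spectrum for every $\Delta^0_2$ degree $\mathbf a$?} We know of no earlier answer to this question.

We show that the answer is no. In fact, counterexamples occur below every high $\Delta^0_2$ degree (Theorem~\ref{thm:high}). We also show that they do not occur below any low$_2$ $\Delta^0_2$ degree (Theorem~\ref{thm:low2}), which extends the low case of Theorem~\ref{thm:kal}. We do not determine whether a $\Delta^0_2$ degree that is neither high nor low$_2$ must bound a counterexample.

Our growth-rate arguments are related to an idea from the work of Bazhenov, Rossegger, and Zubkov~\cite{BRZ20} on the complexity of embeddings. They represent an oracle by a limitwise monotonic function, in such a way that any function dominating it recovers the oracle. Only upper bounds then matter. We use two weaker comparisons of this kind, together with the domination theorem of Martin~\cite{Mar66}. In the low$_2$ case, one limitwise monotonic function bounds the speed of all enumerations made by $\mathbf a$, and this bound drives the construction of a structure. In the high case, a function which merely escapes a limitwise monotonic function, while dominating all computable functions of a generic set, takes the place of the jumps of that set. This is what allows the counterexample to be built below every high $\Delta^0_2$ degree.

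Section~\ref{sec:low2} contains the preliminaries and the result on low$_2$ degrees. Section~\ref{sec:high} treats high degrees. There we prove a selection property of $1$-generic sets and use it to decide which structures may be coded into the degree $\mathbf a$.

\section{Low$_2$ degrees}\label{sec:low2}

\subsection{Preliminaries}

We follow the notation of~\cite{Soa16}. Structures have computable languages, and graphs are symmetric and irreflexive. By Knight~\cite{Kni86}, a degree spectrum either is a singleton or is closed upwards. By Hirschfeldt, Khoussainov, Shore, and Slinko~\cite{HKSS02}, every spectrum of the second kind is the spectrum of a graph.

An oracle $X$ \emph{enumerates} a countable family $\F$ of subsets of $\omega$ if there is a uniformly $X$-c.e.\ sequence whose set of terms is $\F$. For every nonempty countable family $\F$ there is a graph which has an $X$-computable copy if and only if $X$ enumerates $\F$; see~\cite{GHKMMS}.

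We need the following standard approximations to $\Sigma^0_2$ sets; compare~\cite{LS92}.

\begin{lemma}\label{lem:approx}
From a $\Sigma^0_2$ index of a set $W$ one can compute an index of a strongly computable sequence of finite sets $(W_s)_{s\in\omega}$ such that
\begin{enumerate}
\item each $x\in W$ belongs to $W_s$ for almost all $s$, and
\item $W_s\subseteq W$ for infinitely many $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a procedure enumerating $W$ from $\emptyset'$. Let $k_0,k_1,\dots$ be a computable injective enumeration of $\emptyset'$, and put $K_s=\{k_0,\dots,k_s\}$. Let $W_s$ be the set of numbers $x\leq s$ enumerated within $s$ steps using the finite oracle $K_s\res k_s$. Item (1) holds because $k_s$ tends to infinity. Item (2) holds at each of the infinitely many $s$ such that $k_r>k_s$ for all $r>s$.
\end{proof}

\subsection{Limitwise monotonic functions}

A total function $f$ is \emph{$X$-limitwise monotonic} if $f(n)=\lim_s f(n,s)$ for some $X$-computable function that is nondecreasing in $s$. Such an $f$ is computable in $X'$. We omit $X$ when it is computable. A function $f$ \emph{dominates} a function $h$ if $f(n)>h(n)$ for almost all $n$. We use Martin's theorem in relativized form.

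\begin{theorem}[Martin~\cite{Mar66}]\label{thm:martin}
Let $X\leq_T D$. Then $D$ computes a function dominating all $X$-computable functions if and only if $X''\leq_T D'$.
\end{theorem}

Write $W^A_e$ for the $e$-th $A$-c.e.\ set. The next lemma uses a dominating function to obtain $\Pi^0_2$ witnesses both for finiteness and for infiniteness of $W^A_e$.

\begin{lemma}\label{lem:witness}
Let $A\leq_T\emptyset'$ be low$_2$. There is a computable array of $\Pi^0_2$ sentences $(\psi^e_i)_{e,i\in\omega}$ with the following properties.
\begin{enumerate}
\item If $W^A_e$ is infinite, then $\psi^e_i$ is true for almost all even $i$ and for no odd $i$.
\item If $W^A_e$ is finite, then $\psi^e_i$ is true for almost all odd $i$ and for no even $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:martin}, some $\emptyset'$-computable function $h$ dominates all $A$-computable functions. Let $h(n,s)$ be a computable approximation to $h$. Then $f(n)=\max_s h(n,s)$ is limitwise monotonic and also dominates all $A$-computable functions. Consider the statements
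\begin{align*}
\psi^e_{2m}&:\ \text{for every $n\geq m$, at least $n$ numbers enter $W^A_e$ within $f(n)$ steps},\\
\psi^e_{2m+1}&:\ W^A_e\text{ has at most $m$ elements}.
\end{align*}
They are uniformly $\Pi^0_1$ relative to $\emptyset'$, and hence uniformly $\Pi^0_2$. If $W^A_e$ is infinite, then the number of steps needed to enumerate $n$ elements is a total $A$-computable function of $n$. This function is dominated by $f$, so $\psi^e_{2m}$ holds for all large $m$. The other assertions are immediate.
\end{proof}

\subsection{The structure}

\begin{theorem}\label{thm:low2}
If $\mathbf a\leq\mathbf 0'$ and $\mathbf a''=\mathbf 0''$, then $\N(\mathbf a)$ is a degree spectrum.
\end{theorem}

The theorem applies, for instance, to all minimal degrees below $\mathbf 0'$, since these are low$_2$~\cite{JP78}. The proof is based on Wehner's family of finite sets~\cite{Weh98}. We enlarge that family by infinite sets, which absorb the errors made in approximating $A$-c.e.\ sets.

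\begin{proof}
Fix $A\in\mathbf a$. Identify $\omega$ effectively with the set of finite sequences of binary strings. For such a sequence $u$, let $[u]$ be the infinite set of all sequences extending $u$. Define
\[
\F_e=\{D: D\text{ finite},\ W^A_e\nsubseteq D\}\ \cup\ \{D\cup[u]: D\text{ finite},\ W^A_e\subseteq D,\ u\text{ arbitrary}\}.
\]
This family is nonempty. It does not contain $W^A_e$, because it has infinite members only when $W^A_e$ is finite. Let
\[
\F=\big\{\{e\}\oplus F: e\in\omega,\ F\in\F_e\big\}.
\]
It suffices to show that $X$ enumerates $\F$ if and only if $X\nleq_T A$.

Suppose that some $X\leq_T A$ enumerates $\F$. Then so does $A$. Given $e$, we can search this enumeration for a term of the form $\{e\}\oplus F$. Hence there is a computable function $p$ with $W^A_{p(e)}\in\F_e$ for all $e$. By the recursion theorem, $W^A_e\in\F_e$ for some $e$, a contradiction.

Now let $X\nleq_T A$. We enumerate $\F_e$ from $X$, uniformly in $e$. Write $W=W^A_e$ and $\psi_i=\psi^e_i$. Since $A\leq_T\emptyset'$, Lemma~\ref{lem:approx} provides an approximation $(W_s)$ to $W$. Choose a computable set of stages at which $\psi_i$ \emph{fires}, uniformly in $e$ and $i$, so that $\psi_i$ fires infinitely often if and only if it is true. We may assume that $\psi_i$ does not fire before stage $i$.

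For each finite set $D$, sequence $u$, odd number $m$ and stage $s_0$ we enumerate one set $F$. Initially $F=D$. We keep numbers $\ell_i$ for $i\geq m$, all initially $0$. They determine the sequences
\[
 u_m=u,\qquad u_{i+1}=u_i\cat\langle X\res\ell_i\rangle .
\]
At a stage $s>s_0$ we make a \emph{move} if $W_s$ is contained in the current set $F$ and some $\psi_i$ with $i\geq m$ has fired since the previous move (since $s_0$, if there was no previous move). The least such $i$ is the \emph{index} of the move.
\begin{itemize}
\item If $i$ is even, we set $\ell_i=s$.
\item If $i$ is odd, we put the first $s$ elements of $[u_i]$ into $F$.
\end{itemize}

We check that the resulting set $F$ belongs to $\F_e$. By Lemma~\ref{lem:witness}, there is a least $i\geq m$ such that $\psi_i$ is true.

\textsc{Case I.} There are finitely many moves. Then $F$ is finite. If $W\subseteq F$, then $W_s\subseteq F$ for infinitely many $s$. Since $\psi_i$ fires infinitely often, there would be another move. So $W\nsubseteq F$, and $F\in\F_e$.

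\textsc{Case II.} There are infinitely many moves. Each element of $W$ lies in almost all $W_s$, so $W\subseteq F$. Infinitely many moves have index $i$, and after some stage $s_1$ no move has a smaller index. After $s_1$ the sequence $u_i$ is constant, and every number put into $F$ lies in $[u_i]$.

Suppose that $W$ is infinite. Then $i$ is even and $\ell_i$ tends to infinity. Every sequence put into $F$ after $s_1$ is put there by a move of index greater than $i$. It therefore extends $u_i\cat\langle X\res\ell_i\rangle$ for the current value of $\ell_i$. Only finitely many sequences enter $F$ at each stage. Hence, in almost all members of $W$, the entry following $u_i$ is an initial segment of $X$, and the lengths of these entries are unbounded. As $W$ is $A$-c.e., we obtain $X\leq_T A$, a contradiction.

So $W$ is finite and $i$ is odd. Then $F=D'\cup[u_i]$ for a finite set $D'$. Since $W\subseteq F$, we may include $W$ in $D'$. Thus $F\in\F_e$.

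It remains to see that every member of $\F_e$ is produced. If $D$ is finite and $x\in W\setminus D$, choose $s_0$ so that $x\in W_s$ for all $s>s_0$. Then there are no moves, and $F=D$. If $W\subseteq D$ and $u$ is given, choose an odd $m$ such that $\psi_m$ is true. Case~I cannot occur, since $W\subseteq F$. Hence infinitely many moves have index $m$, and $F=D\cup[u]$.
\end{proof}

\section{High degrees}\label{sec:high}

We call a class of degrees \emph{non-meager} if the sets whose degrees lie in it form a non-meager subset of $2^\omega$. Every class $\N(\mathbf a)$ is non-meager, since it omits only countably many sets. Our answer to the question from the introduction takes the following form.

\begin{theorem}\label{thm:high}
Let $\mathbf d\leq\mathbf 0'$ be high. There are degrees $\mathbf a,\mathbf x\leq\mathbf d$ such that $\mathbf x$ is low, $\mathbf x\nleq\mathbf a$, and every non-meager degree spectrum containing $\mathbf x$ also contains $\mathbf a$. In particular, $\N(\mathbf a)$ is not a degree spectrum.
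\end{theorem}

In view of Theorem~\ref{thm:low2} and the results of~\cite{ACKLMM}, one might expect the jump of $\mathbf a$ to decide whether $\N(\mathbf a)$ is a spectrum. Below $\mathbf 0'$ it does not.

\begin{corollary}\label{cor:jump}
There are degrees $\mathbf a,\mathbf c\leq\mathbf 0'$ with $\mathbf a'=\mathbf c'$ such that $\N(\mathbf c)$ is a degree spectrum and $\N(\mathbf a)$ is not.
\end{corollary}

In Subsection~\ref{sub:types} we state a coding theorem, Theorem~\ref{thm:coding}, whose hypotheses on the oracle concern only the growth of one function. Subsection~\ref{sub:select} proves the selection property on which it depends. Theorem~\ref{thm:high} and Corollary~\ref{cor:jump} are derived in Subsection~\ref{sub:main}. The priority construction for Theorem~\ref{thm:coding} is postponed to Subsection~\ref{sub:coding}.

\subsection{Existential types}\label{sub:types}

We say that a graph has \emph{c.e.\ types} if, for each tuple of its vertices, the set of existential formulas true of that tuple is c.e. No uniformity is required. The following observation is well known.

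\begin{lemma}\label{lem:types}
A graph with a non-meager degree spectrum has c.e.\ types.
\end{lemma}

\begin{proof}
Let $U$ be the existential type of a tuple. It is c.e.\ in every copy of the graph. So there are an index $e$ and a string $\sigma$ such that the oracles $Y$ with $W^Y_e=U$ are dense above $\sigma$. Then $U=\bigcup_{\tau\supseteq\sigma}W^\tau_e$, which is c.e.
\end{proof}

Richter~\cite{Ric81} showed that a structure with c.e.\ types has a copy which does not compute a given noncomputable set. We need a simultaneous version of this for all $X$-computable graphs with c.e.\ types, with tight control of the oracle.

\begin{theorem}\label{thm:coding}
Let $X$ be $1$-generic. There is an $X$-limitwise monotonic function $t$ with the following property. Suppose that $g$ dominates all $X$-computable functions and that $t$ does not dominate $g$. Then there is $A\leq_T X\oplus g$ such that
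\begin{itemize}
\item[(a)] $X\nleq_T A$, and
\item[(b)] every $X$-computable graph with c.e.\ types has an $A$-computable copy.
\end{itemize}
\end{theorem}

The function $t$ is a version of the limitwise monotonic function which~\cite{BRZ20} attaches to the jump. A function dominating $t$ would, together with $X$, compute $X'$. We only ask that $g(s)\geq t(s)$ infinitely often, as in the permitting method of Jockusch and Posner~\cite{JP78}. The other hypothesis on $g$ is used through the easy half of Martin's theorem.

\begin{lemma}\label{lem:limit}
If $g$ dominates all $X$-computable functions, then every $X''$-computable function is the pointwise limit of an $(X\oplus g)$-computable sequence of functions.
\end{lemma}

\begin{proof}
Consider a sentence $\forall u\exists v\,R(u,v)$ with $R$ computable in $X$. At stage $s$, guess that it is true if $(\forall u\leq s)(\exists v\leq g(s))\,R(u,v)$. The guess is correct for almost all $s$: by domination if the sentence is true, and trivially if it is false. Thus $X''\leq_T(X\oplus g)'$, and the limit lemma applies.
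\end{proof}

\subsection{A selection property of generic sets}\label{sub:select}

The obstacle to Theorem~\ref{thm:coding} is that we cannot recognize the graphs with c.e.\ types. For an $X$-c.e.\ set, being c.e.\ is a $\Sigma^0_3$ property relative to $X$, while Lemma~\ref{lem:limit} only gives access to $X''$. So we must begin by coding all $X$-computable graphs, and finitely many of their types may then jointly reveal $X$. At least one of these types is not c.e., and we may stop coding the corresponding graph, provided that we can find it. The next proposition shows that for generic $X$ we can. It is proved by a hybrid argument, in which the true sets are replaced one at a time by c.e.\ supersets.

Recall that $X$ is \emph{$1$-generic} if, for every c.e.\ set $S$ of binary strings, some initial segment of $X$ either belongs to $S$ or has no extension in $S$.

\begin{proposition}\label{prop:select}
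Let $X$ be $1$-generic, let $U_1,\dots,U_r$ be $X$-c.e.\ sets, and let $R$ be a c.e.\ set of tuples $(z_1,\dots,z_r,y,v)$. Suppose that
\[
 \{(y,v): (z_1,\dots,z_r,y,v)\in R\text{ for some }z_1\in U_1,\dots,z_r\in U_r\}
\]
is the graph of the characteristic function of $X$. Then $r\geq1$, and from indices for these sets $X''$ can uniformly find $j$ such that $U_j$ is not c.e.
\end{proposition}

\begin{proof}
For a binary string $\tau$, let $U^\tau_i$ be the set enumerated by the given procedure for $U_i$ within $|\tau|$ steps with oracle $\tau$. Put $V^\sigma_i=\bigcup_{\tau\supseteq\sigma}U^\tau_i$. These sets are uniformly c.e., they shrink as $\sigma$ grows, and $U_i\subseteq V^\sigma_i$ whenever $\sigma\prec X$.

For $0\leq j\leq r$, call $\sigma$ \emph{$j$-safe} if $\tau(y)=v$ holds whenever
\[
\tau\supseteq\sigma,\quad y<|\tau|,\quad (\bar z,y,v)\in R,\quad z_i\in U^\tau_i\ \ (i\leq j),\quad z_i\in V^\sigma_i\ \ (i>j).
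\]
This is a $\Pi^0_1$ property of $\sigma$ and $j$.

Some initial segment of $X$ is $r$-safe. Indeed, consider the c.e.\ set of strings $\tau$ for which there is $(\bar z,y,v)\in R$ with $y<|\tau|$, $\tau(y)\neq v$, and $z_i\in U^\tau_i$ for all $i$. By hypothesis it contains no initial segment of $X$. So some $\sigma\prec X$ has no extension in it.

No $\sigma\prec X$ is $0$-safe. To see this, let $y=|\sigma|$ and $v=X(y)$. There is $(\bar z,y,v)\in R$ with $z_i\in U_i\subseteq V^\sigma_i$ for all $i$, and $\tau=\sigma\cat\langle1-v\rangle$ violates the definition.

Let $j$ be least such that some $\sigma_0\prec X$ is $j$-safe. Then $1\leq j\leq r$, and $X''$ can find $j$. We show that $U_j$ is not c.e.

Call a pair $(\tau,z)$ a \emph{trap} if $\tau\supseteq\sigma_0$ and there is $(\bar z,y,v)\in R$ such that
\[
 y<|\tau|,\quad\tau(y)\neq v,\quad z_i\in U^\tau_i\ \ (i<j),\quad z_j=z,\quad z_i\in V^{\sigma_0}_i\ \ (i>j).
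\]
The set of traps is c.e., and it has two further properties.
\begin{enumerate}
\item If $(\tau,z)$ is a trap and $\rho\supseteq\tau$, then $z\notin U^\rho_j$. This holds because $\sigma_0$ is $j$-safe.
\item If $\sigma_0\subseteq\sigma\prec X$, then there is a trap $(\tau,z)$ with $\tau\supseteq\sigma$ and $z\in V^\sigma_j$. This holds because $\sigma$ is not $(j-1)$-safe and $V^\sigma_i\subseteq V^{\sigma_0}_i$.
\end{enumerate}

Assume that $U_j$ is c.e. Then so is
\[
 S=\{\tau:(\tau,z)\text{ is a trap for some }z\in U_j\}.
\]
By (1), no initial segment of $X$ is in $S$. Hence there is $\sigma_1$ with $\sigma_0\subseteq\sigma_1\prec X$ which has no extension in $S$. Now consider the c.e.\ set
\[
 S'=\{\rho: z\in U^\rho_j\text{ for some trap }(\tau,z)\text{ with }\tau\supseteq\sigma_1\}.
\]
By (2), every initial segment of $X$ has an extension in $S'$. So some $\rho\prec X$ belongs to $S'$. The corresponding trap $(\tau,z)$ has $z\in U_j$ and $\tau\supseteq\sigma_1$. Thus $\tau$ is an extension of $\sigma_1$ in $S$, a contradiction.
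\end{proof}

\subsection{Proofs of Theorem~\ref{thm:high} and Corollary~\ref{cor:jump}}\label{sub:main}

Fix $D\in\mathbf d$. Since $D\leq_T\emptyset'$ is not low$_2$, it computes a $1$-generic set $X$ by~\cite{JP78}. Every $1$-generic set satisfies $X'\equiv_T X\oplus\emptyset'$, so $X$ is low. Let $t$ be the function given by Theorem~\ref{thm:coding}. Then $t\leq_T\emptyset'$.

We apply Theorem~\ref{thm:martin} twice. As $X''\equiv_T\emptyset''\equiv_T D'$, some $g_1\leq_T D$ dominates all $X$-computable functions. As $D''\nleq_T\emptyset''$, no $\emptyset'$-computable function dominates all $D$-computable functions. So some $g_2\leq_T D$ is not dominated by $t$. Theorem~\ref{thm:coding}, applied to $g=g_1+g_2$, yields $A\leq_T D$. Let $\mathbf a$ and $\mathbf x$ be the degrees of $A$ and $X$. Then $\mathbf x\nleq\mathbf a$.

Consider a non-meager degree spectrum containing $\mathbf x$. It is closed upwards, and it is the spectrum of a graph. This graph has an $X$-computable copy, and it has c.e.\ types by Lemma~\ref{lem:types}. Hence it has an $A$-computable copy, and the spectrum contains $\mathbf a$. The class $\N(\mathbf a)$ is non-meager and contains $\mathbf x$ but not $\mathbf a$, so it is not a spectrum. This proves Theorem~\ref{thm:high}.

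For Corollary~\ref{cor:jump}, take $\mathbf a$ as above. By the jump inversion theorem of Sacks~\cite{Sac63}, there is a c.e.\ degree $\mathbf c$ with $\mathbf c'=\mathbf a'$. By Theorem~\ref{thm:kal}, $\N(\mathbf c)$ is a spectrum.
\qed

\subsection{Proof of Theorem~\ref{thm:coding}}\label{sub:coding}

The oracle $A$ will describe one graph in each of infinitely many columns. We first fix the format of this description.

A \emph{script} is a finite or infinite sequence $\sigma$ in which each entry $\sigma(s)$ is either the blank symbol $*$ or a subset of $\{0,\dots,s-1\}$. There are finitely many scripts of each finite length. Scripts are used as oracles through a fixed coding. A position $s$ lies in \emph{column} $e$ if $s=\langle e,j\rangle$ for some $j$. We define a graph $G(\sigma,e,n)$ as follows. Its vertices are the positions $s\geq n$ in column $e$ at which $\sigma$ is defined and not blank. Vertices $s'<s$ are adjacent if $s'\in\sigma(s)$. If $\sigma\subseteq\tau$, then $G(\sigma,e,n)$ is an induced subgraph of $G(\tau,e,n)$.

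Let $t(s)$ be the largest running time of a halting computation $\Phi^X_d(\sigma)$ such that $d\leq s$ and $\sigma$ is a script of length $s$. If there is no such computation, let $t(s)=0$. This function is $X$-limitwise monotonic. Fix $g$ as in the statement of the theorem.

Let $\M_e$ be the possibly partial graph on $\omega$ described by $\Phi^X_e$. An \emph{embedding} of a finite graph $H$ into $\M_e$ is an injection $h\colon H\to\omega$ such that, for all distinct $u,v\in H$, the computation $\Phi^X_e(h(u),h(v))$ halts, with value $1$ if $u$ and $v$ are adjacent and with value $0$ otherwise. Every $X$-computable graph on $\omega$ is some $\M_e$.

\begin{definition}
A \emph{constraint} is a finite sequence $C=(n_e,\pi_e,m_e)_{e<l}$, where $n_e\in\omega$, $\pi_e$ is a finite partial injection from $\omega$ to $\omega$, and $m_e\in\omega\cup\{\infty\}$. Column $e<l$ is \emph{active} if $m_e=\infty$, and \emph{suspended} otherwise.

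Let $U(C,e)$ be the set of finite graphs $H$, with vertices in $\omega$, such that $\dom\pi_e\subseteq H$ and $\pi_e$ extends to an embedding of $H$ into $\M_e$. A finite script $\sigma$ \emph{obeys} $C$ if, for each $e<l$, the graph $G(\sigma,e,n_e)$ belongs to $U(C,e)$ and has no vertex $s\geq m_e$.
\end{definition}

A constraint $C'=(n'_e,\pi'_e,m'_e)_{e<l'}$ \emph{extends} $C$ if $l'\geq l$ and, for each $e<l$, we have $n'_e=n_e$, $\pi'_e\supseteq\pi_e$ and $m'_e\leq m_e$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(C1)] A script which obeys an extension of $C$ obeys $C$.
\item[(C2)] If $\sigma$ obeys $C$, then so does $\sigma\cat\langle*\rangle$.
\item[(C3)] If $\sigma\subseteq\rho\subseteq\tau$ and both $\sigma$ and $\tau$ obey $C$, then $\rho$ obeys $C$.
\item[(C4)] The sets $U(C,e)$ and the relation ``$\sigma$ obeys $C$'' are uniformly $X$-c.e. If $\M_e$ is a graph with c.e.\ types, then $U(C,e)$ is c.e.
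\end{itemize}

For a finite script $\sigma$, a constraint $C$ and $k\in\omega$, put
\[
\Gamma(\sigma,C,k)=\{(y,v):\Phi^\tau_k(y)\!\downarrow\,=v\text{ for some finite }\tau\supseteq\sigma\text{ obeying }C\}.
\]
Call $(\sigma,C,k)$ \emph{dangerous} if $\sigma$ obeys $C$, every finite $m_e$ is at most $|\sigma|$, and $\Gamma(\sigma,C,k)$ is the graph of the characteristic function of $X$.

\begin{lemma}\label{lem:blame}
There is a total function $b\leq_T X''$ with the following properties. If $(\sigma,C,k)$ is dangerous, then $b(\sigma,C,k)$ is an active column $e$ of $C$ such that $U(C,e)$ is not c.e. Otherwise $b(\sigma,C,k)=-1$.
\end{lemma}

\begin{proof}
The oracle $X''$ decides whether a triple is dangerous. Suppose that it is, and let $e_1,\dots,e_r$ be the active columns of $C$. A script $\tau\supseteq\sigma$ obeys $C$ if and only if
\begin{itemize}
\item $G(\tau,e,n_e)=G(\sigma,e,n_e)$ for every suspended column $e$, and
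\item $G(\tau,e_i,n_{e_i})\in U(C,e_i)$ for $1\leq i\leq r$.
\end{itemize}
The first condition is computable. Let $R$ be the c.e.\ set of all tuples
\[
 \big(G(\tau,e_1,n_{e_1}),\dots,G(\tau,e_r,n_{e_r}),y,v\big)
\]
such that $\tau\supseteq\sigma$ satisfies the first condition and $\Phi^\tau_k(y)\!\downarrow\,=v$. Now apply Proposition~\ref{prop:select} to $R$ and the sets $U_i=U(C,e_i)$.
\end{proof}

By Lemma~\ref{lem:limit}, $b=\lim_s b_s$ for an $(X\oplus g)$-computable sequence $(b_s)$. We may assume that $b_s(\sigma,C,k)$ is always $-1$ or an active column of $C$.

\medskip
\noindent\emph{The modules.}
We build an infinite script $A$. At the beginning of stage $s$ we have $A\res s$. The construction uses the modules
\[
 O_k,\quad Q_{0,k},\dots,Q_{k,k},\quad P_k,\quad N_{0,k},\dots,N_{k+1,k}\qquad(k\in\omega).
\]
They are listed in decreasing order of priority, with the block for $k$ preceding the block for $k+1$. At each stage, a finite initial segment of the list is \emph{running}. A running module has an \emph{input} constraint $C$ and an \emph{output} constraint extending $C$. The input is the output of the preceding module, or the empty constraint in the case of $O_0$.

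The module $O_k$ opens column $k$. When it is started at stage $s$, its output is $C\cat\langle(s,\emptyset,\infty)\rangle$. It never requires attention.

The modules $Q_{e,k}$ and $P_k$ are called \emph{seekers}. A seeker has an $X$-c.e.\ set of \emph{options}. These are the pairs $(\tau,C')$ such that the finite script $\tau$ obeys $C'$ and the following holds.
\begin{itemize}
\item For $Q_{e,k}$: the constraint $C'$ results from $C$ by extending $\pi_e$ to a map whose domain is all of $G(\tau,e,n_e)$ and whose range includes $\{0,\dots,k-1\}$.
\item For $P_k$: we have $C'=C$, and $\Phi^\tau_k(y)\!\downarrow\,\neq X(y)$ for some $y$.
\end{itemize}
An option $(\tau,C')$ is \emph{above} $\sigma$ if $\tau\supseteq\sigma$. From the seeker and its input we compute an index $d$ such that $\Phi^X_d(\sigma)$ returns an option above $\sigma$ if there is one, and diverges otherwise.

When a seeker is started, it is \emph{waiting}, its output is $C$, and its \emph{marker} $n$ is the current stage. A waiting seeker requires attention at a later stage $s$ in the following two cases. If it acts, it follows the first case that applies.
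\begin{itemize}
\item[(S1)] The computation $\Phi^X_d(A\res s)$ returns an option $(\tau,C')$ within $g(s)$ steps. The seeker becomes \emph{committed}, with \emph{target} $\tau$ and output $C'$.
\item[(S2)] The computation $\Phi^X_d(A\res n)$ halts within $s$ steps. The seeker resets its marker to $s$.
\end{itemize}
A committed seeker does not require attention. It is \emph{travelling} at stage $s$ if its target has length greater than $s$.

The module $N_{i,k}$ may suspend one column. When it is started at stage $s$, it records the script $\sigma=A\res s$ and the value $e=b_s(\sigma,C,k)$. Its output is $C$ if $e=-1$. Otherwise its output is $C$ with $m_e$ changed to $s$. It requires attention at a later stage $s'$ if $b_{s'}(\sigma,C,k)$ differs from the recorded value. When it acts, it records the new value and recomputes its output from $C$ by the same rule, with $s'$ in place of $s$. The script $\sigma$ is kept.

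\medskip
\noindent\emph{The construction.}
Stage $s$ has two steps.
\begin{enumerate}
\item If some running module requires attention, then the first such module acts and all later modules are cancelled. If none requires attention and no seeker is travelling, then the first module that is not running is started.
\item If a seeker with target $\tau$ is now travelling, put $A(s)=\tau(s)$. Otherwise put $A(s)=*$.
\end{enumerate}
Note that a travelling seeker is always the last running module. The construction is computable in $X\oplus g$, so $A\leq_T X\oplus g$.

\medskip
\noindent\emph{The verification.}
At every stage $s$, the script $A\res s$ obeys the input of every running module. It also obeys the output of the last running module, unless that module is travelling. This follows by induction on $s$. Opening a column or suspending one at stage $s$ gives a constraint that $A\res s$ obeys. Blanks preserve obedience by (C2). While a seeker travels, the script obeys its input by (C1) and (C3), and when the target is reached the script obeys its output. The inputs of the earlier modules are obeyed by (C1).

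\begin{lemma}\label{lem:settle}
Each module is eventually started and never again cancelled, and it acts only finitely often. In its final state, a seeker either is committed to a target $\tau\prec A$, or is waiting with a marker $n$ such that it has no option above $A\res n$.
\end{lemma}

\begin{proof}
We use induction along the list. Once the earlier modules have stopped acting and any travel by them has ended, the given module is running or is started next, and it is never again cancelled. Its input is then fixed. The module $O_k$ never acts. The module $N_{i,k}$ acts finitely often because $b_s(\sigma,C,k)$ converges.

Consider a seeker. If it becomes committed, then it never acts again. Its travel is not interrupted, so its target is an initial segment of $A$.

Suppose that it waits forever, and assume that it acts infinitely often by (S2). Then it has options above arbitrarily long initial segments of $A$, and hence above every $A\res s$. Since $t$ does not dominate $g$, there are arbitrarily large $s\geq d$ with $g(s)\geq t(s)$. At such a stage $\Phi^X_d(A\res s)$ halts within $g(s)$ steps, and the seeker becomes committed. This is a contradiction. So the marker reaches a final value $n$. As (S2) never applies again, there is no option above $A\res n$.
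\end{proof}

From now on, all inputs, outputs and recorded data are the final ones. The final value recorded by $N_{i,k}$ is the true value $b(\sigma,C,k)$.

\begin{lemma}\label{lem:avoid}
$X\nleq_T A$.
\end{lemma}

\begin{proof}
Assume that $\Phi^A_k=X$. Then $P_k$ is not committed, since its target would give a wrong computation along $A$. So $P_k$ is waiting, with some input $C$ and marker $n$, and it has no option above $A\res n$.

Fix $i\leq k+1$, and let $C_i$ and $\sigma_i$ be the input and the recorded script of $N_{i,k}$. We claim that $(\sigma_i,C_i,k)$ is dangerous. The script $\sigma_i$ obeys $C_i$. All suspensions in $C_i$ were made before $N_{i,k}$ was started, so the finite bounds $m_e$ of $C_i$ are at most $|\sigma_i|$. Moreover, $\sigma_i\supseteq A\res n$ and $C_i$ extends $C$. If $\Gamma(\sigma_i,C_i,k)$ contained a pair $(y,v)$ with $v\neq X(y)$, then by (C1) the module $P_k$ would have an option above $A\res n$. So there is no such pair. On the other hand, every finite initial segment of $A$ extending $\sigma_i$ obeys $C_i$. Hence $\Gamma(\sigma_i,C_i,k)$ contains $(y,X(y))$ for every $y$. This proves the claim.

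By Lemma~\ref{lem:blame}, each of the $k+2$ modules $N_{0,k},\dots,N_{k+1,k}$ suspends a column that is active in its input. These columns are distinct. But the constraints in question have only $k+1$ columns, a contradiction.
\end{proof}

\begin{lemma}\label{lem:copy}
If $\M_e$ is a graph with c.e.\ types, then it has an $A$-computable copy.
\end{lemma}

\begin{proof}
By (C4) and Lemma~\ref{lem:blame}, the function $b$ never takes the value $e$. So column $e$ is active in the output of $O_e$ and of every later module. All these outputs have the same number $n_e$, and their maps $\pi_e$ form an increasing chain. Let $\pi$ be the union of this chain.

Fix $k\geq e$. Let $C$ be the input of $Q_{e,k}$, and let $\sigma$ be any script obeying $C$ with $|\sigma|\geq n_e$. We show that there is an option above $\sigma$. Take an embedding of $G(\sigma,e,n_e)$ into $\M_e$ which extends the map $\pi_e$ of $C$. For each number below $k$ that is not in its range, add a new vertex at a later position of column $e$, map it to that number, and copy its adjacencies from $\M_e$. Leave all other new positions blank. The resulting script and map give an option above $\sigma$.

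By Lemma~\ref{lem:settle}, $Q_{e,k}$ is therefore committed to a target $\tau_k\prec A$. So $\pi$ restricts to an embedding of $G(\tau_k,e,n_e)$ into $\M_e$, and $\{0,\dots,k-1\}\subseteq\ran\pi$. The lengths of the targets $\tau_k$ tend to infinity. Hence $\pi$ is an isomorphism from $G(A,e,n_e)$ onto $\M_e$. The graph $G(A,e,n_e)$ has an infinite $A$-computable set of vertices and an $A$-computable edge relation. Listing its vertices in increasing order gives an $A$-computable copy with domain $\omega$.
\end{proof}

Lemmas~\ref{lem:avoid} and~\ref{lem:copy} establish (a) and (b), and the proof of Theorem~\ref{thm:coding} is complete.
\qed

\end{document}
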